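# Optimal Repair of Predicted Delaunay Triangulations by Hierarchical Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the following problem: given $n$ points in the plane and a triangulation $G$ that approximates their Delaunay triangulation, compute the true one quickly. We give an algorithm with expected running time $O(n\log(2+D/n))$. Here $D$ is either the number of edge crossings between the two triangulations, or the number of violations of the empty circle property in $G$. Both bounds are optimal. If $G$ is an arbitrary completion of a random $\rho$-fraction of the Delaunay edges, the expected time is $O(n\log(2/\rho))$. These results answer open questions of Cabello, Chan and Giannopoulos. They all follow from one algorithm, which uses $G$ only to put the points in order and needs to know neither $D$ nor $\rho$.

## 1 Introduction

**Motivation.** A sequence with $I$ inversions can be sorted in time $O(n\log(2+I/n))$, and this is optimal [14]. The Delaunay triangulation is a basic planar analogue of the sorted order. An approximation of it is often available, for example from an earlier position of the points.

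Cabello, Chan and Giannopoulos [7] recently began the study of how much such a prediction helps. Their algorithms are fast when few edges are wrong, or when no edge is very wrong. They asked whether there is a bound in terms of the *total* error, as there is for sorting. Such a bound must cover predictions in which most edges are slightly wrong and some are very wrong.

**The Model.** The input is a set $P$ of $n\ge 4$ points and a triangulation $G$ of $P$. The output is the Delaunay triangulation $DT$ of $P$. We work on the real RAM and assume that no three points are collinear, no four are cocircular, and all distances are distinct. Following [7], we use these measures of error.

- $D_{\rm cross}$ is the number of crossings between edges of $G$ and edges of $DT$. The largest number of crossings on one edge of $G$ is $d_{\rm cross}$.
- $D_{\rm vio}$ is the number of pairs $(p,\Delta)$, where $\Delta$ is a triangle of $G$ and $p\in P$ lies strictly inside its circumcircle. The largest number for one triangle is $d_{\rm vio}$.

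In the *probabilistic model* of [7], every edge of $DT$ is retained independently with probability $\rho$. An adversary then completes the retained edges to a triangulation $G$.

**Our Results.** We give a Las Vegas algorithm whose expected running time is
$$O\big(n\log(2+\min\{D_{\rm cross},D_{\rm vio}\}/n)\big),$$
and we prove a matching lower bound. Both upper bounds are asked for in [7], where even $O(n+D_{\rm cross})$ and $O(n+D_{\rm vio})$ are left open.

Two more questions from [7] are answered as well.

- In the probabilistic model our expected time is $O(n\log(2/\rho))$. The previous bound was $O(n\log\log n+n\log(1/\rho))$, with high probability.
- For $d\in\{d_{\rm cross},d_{\rm vio}\}$ our expected time is $O(n\log(2+d))$. At the price of randomization, this removes the first term from the deterministic bound $O(n\log^* n+n\log d)$.

We do not address the remaining question of [7], which concerns flip distance. We also make no attempt to optimize constants, which are very large.

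Our main technical result, Theorem 7, concerns ordered point sets. Informally, an order is *local* if at every scale the points can be divided into small parts that separate few consecutive pairs and few near neighbours. These parts need not be geometrically connected, and the algorithm is not told what they are. It learns a substitute for them from a sparse sample of consecutive pairs and uses it for finger search in a hierarchy of Voronoi diagrams. Crossings and violations appear only in the analysis, where they show that an order obtained from $G$ is local.

**Related Work.** The closest lines of research are these:

- Delaunay triangulations with predictions: the known bounds depend on the number of wrong edges or on the largest error, while ours depend on the average error.
- Linear-time constructions: they start from exact information, such as a spanning tree of $DT$ or a quadtree. Our $G$ may be wrong almost everywhere.
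- Finger search in the plane: the notion of closeness is usually fixed in advance, while we learn it from the input order.

Appendix A gives references and credits the tools we use.

## 2 Clustered sampling hierarchy

In this section the input is a sequence $p_1,\dots,p_n$ of the points of $P$. A *link* is a pair $(p_i,p_{i+1})$. Let $N_k(p)$ consist of the $k$ points of $P$ nearest to $p$, including $p$ itself. If $k\ge n$, it is all of $P$. Logarithms are binary.

**Definition 1 (Local order).** Let $d\ge2$. The order is *$d$-local* if for every integer $k\ge d$ there is a partition of $P$ into parts of at most $k^{18}$ points such that

1. at most $n/k$ links have their ends in different parts, and
2. at most $n/k$ points are *exposed*, where $p$ is exposed if $N_k(p)$ is not contained in the part of $p$.

For $k\ge n^{1/18}$ a single part will do. In particular, every order is $n$-local.

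We repeatedly use the following standard packing fact (cf. [20]).

**Lemma 2.** *Consider closed disks with distinct centres in $P$, each containing at most $k$ points of $P$. Every $q\in P$ lies in at most $6k$ of them.*

*Proof.* Divide the plane into six cones of angle $60^\circ$ with apex $q$. In one cone, consider the centres other than $q$ whose disks contain $q$, and let $p$ be the farthest from $q$. Every other such centre $p'$ satisfies $|pp'|\le|pq|$, so it lies in the disk of $p$. Hence the cone has at most $k-1$ such centres. ∎

Let $s_0=1$ and $s_u=2^{2^u}$ for $u\ge1$. Let $L$ be the largest index with $s_L\le n$, so that $n<s_L^2$. We draw samples
$$P=R_0\supseteq R_1\supseteq\dots\supseteq R_L .$$
Three fixed points belong to all of them. Every other point belongs to $R_u$ with probability $1/s_u$, independently of the other points. The points of $R_u$ are the *sites* of level $u$, and $\mathrm{nn}_u(p)$ is the site nearest to $p$.

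We divide each cell of the Voronoi diagram $\mathrm{Vor}(R_u)$ into *wedges* by joining its site to its vertices, including the vertices at infinity. Each Voronoi vertex has an open disk free of sites, which is a halfplane for a vertex at infinity. The *conflict list* $K(\tau)$ of a wedge $\tau$ consists of the points of $P$ in the disks of its two Voronoi vertices. To *locate $p$ at level $u$* means to find a wedge of that level containing $p$. This also gives $\mathrm{nn}_u(p)$.

The hierarchy has the following properties, proved in Appendix B.

**(1) Small conflict lists:** For $0\le i<u\le L$ and $a\in\{1,2\}$, summing over the wedges of level $u$,
$$\mathbb E\sum_\tau\big(1+|K(\tau)\cap R_i|\big)^a=O\big((s_u/s_i)^a\,n/s_u\big).$$

**(2) Refinement:** Once all points of $R_{u-1}$ are located at level $u$, we can build $\mathrm{Vor}(R_{u-1})$ and the structure needed in (3) in expected time $O(ns_u^{-1/2}\log s_u)$.

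**(3) Descent:** A point $p$ located at level $u\ge2$ can be located at level $u-1$ in time $O(\log s_u+x_u(p)+x_{u-1}(p))$. The numbers $x_u(p)\ge0$ satisfy $\mathbb E\sum_{p\in P}x_u(p)=O(n/s_u)$.

**(4) Few large cells:** Call a site of level $u$ *large* if it has more than $s_u^2$ wedges. The expected number of points $p$ with $\mathrm{nn}_u(p)$ large is $O(n/s_u)$.

Descending from the top costs about $\log n$ per point. The rest of this section shows how most points can start from a low level.

### 2.1 Clusters of sites

For each level $1\le u<L$ we partition $R_u$ into *clusters* of size $s_u^{O(1)}$. The aim is that consecutive points usually have their nearest sites in the same cluster.

We use expander decomposition. The *volume* of a vertex set is the sum of its degrees. A graph has *conductance* at least $\phi$ if every set $S$ with at most half of the total volume has at least $\phi\cdot\mathrm{vol}(S)$ outgoing edges. The following is a weakened form of a result of Chuzhoy et al.

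**Theorem 3 ([9]).** *Fix $\gamma>0$. Given a graph with $m$ edges and no isolated vertices, and $\varepsilon\in(0,1]$, one can partition its vertices deterministically in time $O(m^{1+\gamma}/\varepsilon^2)$ so that at most $\varepsilon m$ edges join different parts, and every part is a single vertex or induces a connected graph of conductance $\Omega(\varepsilon/m^\gamma)$.*

We can afford this only on graphs of size $s_u^{O(1)}$. So we first cluster coarser versions of the problem and then refine the result.

For $1\le v<L$, let $I_v$ contain each link independently with probability $s_v^{-1/2}$. These sets are independent of each other and of the samples $R_u$. We generate them in sorted order by drawing the gaps between their elements, in $O(n)$ total expected time.

Fix $u$. The *representatives* of a point $p$ are
$$p^{(u)}=\mathrm{nn}_u(p),\qquad p^{(v+1)}=\mathrm{nn}_{v+1}(p^{(v)})\quad(u\le v<L).$$
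A partition of $R_v$ *cuts* the link $(p,q)$ if $p^{(v)}$ and $q^{(v)}$ lie in different classes.

**Algorithm 4 (Clusters of level $u$).** Let $\Pi_L=\{R_L\}$. For $v=L-1,\dots,u$ put $s=s_v$, and construct a partition $\Pi_v$ of $R_v$ by processing each class $\Gamma$ of $\Pi_{v+1}$ as follows.

1. Let $Z=\{z\in R_v:\mathrm{nn}_{v+1}(z)\in\Gamma\}$. Collect the links of $I_v$ that have two distinct level-$v$ representatives, both in $Z$.
2. If more than $s^{400}$ links are collected, make every site of $Z$ a singleton class and skip the remaining steps.
3. Form a graph by joining the representatives of each collected link with a path of two edges through a new vertex. Apply Theorem 3 with $\gamma=1/1600$ and $\varepsilon=s^{-1/16}$.
4. For each part that induces at most $8s^{144}$ edges, make its sites, if any, a class. Make every other site of $Z$ a singleton class.

The clusters of level $u$ are the classes of $\Pi_u$.

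**Lemma 5.** *Every cluster of level $u$ has at most $9s_u^{144}$ sites. Given the required nearest sites, Algorithm 4 takes $O(n)$ expected time over all levels together. If the order is $d$-local and $s_u\ge d$, then the clusters of level $u$ cut $O(ns_u^{-1/16})$ links in expectation.*

The proof is in Appendix C. Note that the last bound counts all links, although the algorithm sees only sampled ones.

For each cluster we build a point location structure [18] on the wedges of those of its sites that are not large. There are $s_u^{O(1)}$ such wedges. So a query takes $O(\log s_u)$ time, and all structures of level $u$ are built in $O(|R_u|\log s_u)$ time. At level $L$ we build one structure for all wedges. Its query time is $O(\log n)=O(\log s_L)$.

### 2.2 Fast point location

**Algorithm 6.** Compute $\mathrm{Vor}(R_L)$ and its point location structure directly. Then run the following round for $t=L,\dots,1$.

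1. Let $Q_t$ consist of $R_{t-1}$ and the ends of the links in $\bigcup_{v\ge t}I_v$.
2. Locate the points of $Q_t$ at level $t$, in the input order. For $t=L$ use the structure of level $L$. For $t<L$ keep a *current cluster*, initially empty, on each level strictly between $t$ and $L$, and handle a point $p$ as follows.
   - For $u=t+1,t+2,\dots$ search for $p$ in the current cluster of level $u$, until a search succeeds. At level $L$ use the full structure, which always succeeds.
   - Descend to level $t$. On every level $u$ passed with $t<u<L$, make the cluster of $\mathrm{nn}_u(p)$ current.
3. If $t<L$, compute the clusters of level $t$ and their structures.
4. Build $\mathrm{Vor}(R_{t-1})$ by Property (2).

Return the dual of $\mathrm{Vor}(R_0)$.

Step 3 has the information it needs. The ends of the sampled links have just been located at level $t$, and for $v\ge t$ the points of $R_v$ were located at level $v+1$ in round $v+1$. A successful search returns a true wedge, so the output is always correct.

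**Theorem 7.** *If the points are given in a $d$-local order, Algorithm 6 computes their Delaunay triangulation in expected time $O(n\log d)$. It does not need to know $d$.*

*Proof.* By Property (2) and Lemma 5, everything except Step 2 takes $O(n)$ expected time.

Suppose that in round $t$ the search for $p$ succeeds at level $w$. Since $\log s_u$ doubles from level to level, searching and descending cost
$$O\Big(\log s_w+\sum_{u=t}^{w}x_u(p)\Big).$$
Level $u$ takes part in at most $u$ rounds. So the terms $x_u(p)$ contribute $\sum_u u\cdot O(n/s_u)=O(n)$ in expectation.

Let $u_0\ge1$ be the least index with $s_{u_0}\ge d$. If $w\le\max\{t+1,u_0\}$, then $\log s_w=O(\log s_t+\log d)$. Since $\mathbb E|Q_t|=O(ns_t^{-1/2})$, these searches contribute
$$\sum_t O\big(ns_t^{-1/2}(\log s_t+\log d)\big)=O(n\log d).$$

Otherwise the search failed at level $u=w-1\ge u_0$, and we charge $O(\log s_u)$ to this failure. Consider the points searched for at level $u$ during one round. After each of them is handled, the cluster of its nearest site is current. So a failure can occur only

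- at the first of these points,
- at a point whose nearest site is large, or
- at a point whose cluster differs from that of the previous one.

In the last case a cut link lies between the two points in the input order, and different failures give different links. By Property (4) and Lemma 5, the expected number of failures at level $u$ in one round is $O(ns_u^{-1/16})$. The total charge is
$$\sum_u u\log s_u\cdot O(ns_u^{-1/16})=O(n).\qquad∎$$

## 3 Order construction and applications to predictions

We now obtain an order from $G$ and show that it is local when $G$ is close to $DT$.

### 3.1 Order construction

Add to $G$ an abstract vertex adjacent to all vertices of the convex hull. The result is a maximal planar graph, so it is 3-connected. Such a graph has a spanning tree of bounded degree [3], and one of maximum degree at most 5 can be found in linear time [4].

Deleting the extra vertex leaves a spanning forest $T\subseteq G$ with at most five trees. We list the points tree by tree, in preorder, and call this the *tree order*. If a partition of $P$ separates the ends of $c$ edges of $T$, it separates the ends of at most $2c+4$ links, because a depth-first traversal uses each edge twice.

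Let $DT_k$ consist of the Delaunay edges whose two ends lie in a common set $N_k(p)$. By Lemma 2, a point lies in at most $6k$ such sets. So $DT_k$ has maximum degree at most $6k^2$.

**Lemma 8.** *There is a constant $k_0$ such that the following holds for every $d\ge k_0$. Suppose that for each integer $k$ with $d\le k<n^{1/18}$ one can discard at most $n/(4k)$ edges of $T$ and at most $2n/k^3$ edges of $DT_k$ so that at most $nk^6$ crossings remain between the two graphs. Then the tree order is $d$-local.*

*Proof.* Fix $k$. Draw the remaining edges and put a vertex at each crossing. This gives a planar graph with $N\le 2nk^6$ vertices. By the planar separator theorem [19], one can delete $O(N/\sqrt r)$ vertices so that every remaining component has at most $r$ vertices. For $r=k^{18}$ we delete $O(n/k^3)$ vertices. The points of $P$ in each component form a part, and each deleted point of $P$ forms a part by itself.

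An edge of $T$ joins different parts only if it was discarded or contains a deleted vertex. A deleted vertex lies on at most five edges of $T$. So the number of separated links is at most
$$n/(2k)+O(n/k^3)+4\le n/k .$$

Now mark the deleted points of $P$. Also mark one end of each edge of $DT_k$ that was discarded or contains a deleted crossing. This marks $O(n/k^3)$ points.

The points in a closed disk induce a connected subgraph of $DT$. Hence if $N_k(p)$ contains no marked point, it lies within one part. By Lemma 2, at most $6k\cdot O(n/k^3)\le n/k$ points are exposed. ∎

### 3.2 Applications

In all statements below we run Algorithm 6 on the tree order. We assume $k_0\ge12$.

**Corollary 9 (Crossings).** *The Delaunay triangulation can be computed from $G$ in expected time $O(n\log(2+D_{\rm cross}/n))$.*

*Proof.* Let $d=\max\{k_0,D_{\rm cross}/n\}$. For $k\ge d$ the graphs $T$ and $DT_k$ have at most $nk$ crossings, so nothing needs to be discarded. Apply Lemma 8 and Theorem 7. ∎

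**Corollary 10 (Violations).** *The Delaunay triangulation can be computed from $G$ in expected time $O(n\log(2+D_{\rm vio}/n))$.*

*Proof.* Let $d=\max\{k_0,D_{\rm vio}/n\}$ and $k\ge d$. For each edge $e$ of $T$, let $C_e$ be the circumcircle of a triangle of $G$ incident to $e$. Discard $e$ if more than $k^3$ points lie inside $C_e$. At most $3D_{\rm vio}/k^3\le 3n/k^2\le n/(4k)$ edges are discarded.

We claim that every Delaunay edge $f$ crossing $e$ has an end strictly inside $C_e$. Let $C$ be a circle through the ends of $f$ with all other points strictly outside. The power of a point with respect to $C_e$, minus its power with respect to $C$, is an affine function. It is negative at both ends of $e$, hence at the crossing, hence at some end of $f$. At that end it equals the power with respect to $C_e$, which proves the claim.

By the degree bound for $DT_k$, each remaining edge of $T$ crosses at most $k^3\cdot6k^2\le k^6$ edges of $DT_k$. Apply Lemma 8 and Theorem 7. ∎

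Since $D_{\rm cross}\le3n\,d_{\rm cross}$ and $D_{\rm vio}\le2n\,d_{\rm vio}$, we also get the following.

**Corollary 11 (Maximum error).** *The Delaunay triangulation can be computed from $G$ in expected time $O(n\log(2+\min\{d_{\rm cross},d_{\rm vio}\}))$.*

Corollaries 9 and 10 cannot be improved.

**Theorem 12.** *Let $2\le d\le n$. Every Las Vegas algorithm that accesses the coordinates only through tests with $O(1)$ outcomes needs expected time $\Omega(n\log d)$ on some input with $D_{\rm cross},D_{\rm vio}=O(dn)$.*

The proof is in Appendix D.

## 4 Random predictions

The probabilistic model needs a different argument, because the adversary may send many edges through a single corridor of missing Delaunay edges. We show that such corridors can be removed by discarding few Delaunay edges, as Lemma 8 permits.

**Theorem 13.** *In the probabilistic model, the Delaunay triangulation can be computed from $G$ in expected time $O(n\log(2/\rho))$.*

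*Proof.* Let $d=\max\{k_1,\rho^{-2}\}$ for a large constant $k_1\ge k_0$. Fix $d\le k<n^{1/18}$ and put $m=\lceil n/k^4\rceil$.

A set of $j$ points has $2^{O(j)}$ crossing-free straight-line graphs [1]. So the number of crossing-free sets of $m$ segments with ends in $P$ is at most $\binom n{2m}2^{O(m)}=k^{O(m)}$.

Call such a set *bad* if it crosses at least $km$ distinct Delaunay edges, none of them retained. A fixed set is bad with probability at most $e^{-\rho km}\le e^{-\sqrt k\,m}$. So a bad set exists with probability at most $e^{-m}\le e^{-\sqrt n}$.

Suppose there is no bad set. As long as some edge of $T$ crosses at least $k$ Delaunay edges that are not yet discarded, select a new such edge and discard exactly $k$ of the edges it crosses. Discard the selected edge of $T$ as well.

Edges of $T$ cross neither each other nor a retained edge. So $m$ selected edges would form a bad set, and the process stops after fewer than $m$ steps. We have discarded fewer than $m\le n/(4k)$ edges of $T$ and fewer than $km\le2n/k^3$ Delaunay edges. Fewer than $nk$ crossings remain.

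By Lemma 8 and a union bound over $k$, the tree order is $d$-local with probability at least $1-ne^{-\sqrt n}$, whatever the adversary does. In that case Theorem 7 gives expected time $O(n\log d)=O(n\log(2/\rho))$. Otherwise it gives $O(n\log n)$, which adds $O(1)$ to the expectation. ∎

## References

1. M. Ajtai, V. Chvátal, M. Newborn, E. Szemerédi. Crossing-free subgraphs. *Annals of Discrete Mathematics* 12, 1982.
2. N. Amenta, S. Choi, G. Rote. Incremental constructions con BRIO. *SoCG* 2003.
3. D. Barnette. Trees in polyhedral graphs. *Canadian J. Math.* 18, 1966.
4. T. Biedl. Trees and co-trees with bounded degrees in planar 3-connected graphs. *SWAT* 2014.
5. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Occam's razor. *Inf. Process. Lett.* 24, 1987.
6. K. Buchin, W. Mulzer. Delaunay triangulations in $O(\mathrm{sort}(n))$ time and more. *J. ACM* 58, 2011.
7. S. Cabello, T. M. Chan, P. Giannopoulos. Delaunay triangulations with predictions. arXiv:2601.08106, 2026.
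8. F. Chin, C. A. Wang. Finding the constrained Delaunay triangulation and constrained Voronoi diagram of a simple polygon in linear time. *SIAM J. Comput.* 28, 1998.
9. J. Chuzhoy, Y. Gao, J. Li, D. Nanongkai, R. Peng, T. Saranurak. A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. *FOCS* 2020.
10. K. L. Clarkson. A randomized algorithm for closest-point queries. *SIAM J. Comput.* 17, 1988.
11. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
12. M. Cygan, Ł. Kowalik, M. Mucha, M. Pilipczuk, P. Sankowski. Fast approximation in subspaces by doubling metric decomposition. *ESA* 2010.
13. O. Devillers. Randomization yields simple $O(n\log^* n)$ algorithms for difficult $\Omega(n)$ problems. *Int. J. Comput. Geom. Appl.* 2, 1992.
14. V. Estivill-Castro, D. Wood. A survey of adaptive sorting algorithms. *ACM Comput. Surv.* 24, 1992.
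15. J. Iacono. Alternatives to splay trees with $O(\log n)$ worst-case access times. *SODA* 2001.
16. J. Iacono, S. Langerman. Proximate planar point location. *SoCG* 2003.
17. L. Jia, G. Lin, G. Noubir, R. Rajaraman, R. Sundaram. Universal approximations for TSP, Steiner tree, and set cover. *STOC* 2005.
18. D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.* 12, 1983.
19. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9, 1980.
20. G. L. Miller, S.-H. Teng, W. Thurston, S. A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. *J. ACM* 44, 1997.
21. M. Löffler, W. Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. *SIAM J. Comput.* 41, 2012.

## Appendix A Related Work

**Delaunay triangulations with predictions.** The problem, the error measures and the probabilistic model are due to Cabello, Chan and Giannopoulos [7]. Besides the bounds quoted in Section 1, they handle $W$ wrong edges in $O(n+W\log n)$ expected time, or in $O(n+W\log^3n)$ time deterministically. These bounds are incomparable with ours. Their algorithm for $d_{\rm cross}$ applies planar separators to $G$. We apply them to the overlay of $T$ and $DT_k$, and only in the analysis.

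**Linear-time constructions.** Devillers [13] computed the Delaunay triangulation from the Euclidean minimum spanning tree in $O(n\log^*n)$ expected time. The work of Chin and Wang [8] makes this linear. Buchin and Mulzer [6] and Löffler and Mulzer [21] compute it from a compressed quadtree in linear time.

**Finger search.** Spatially coherent insertion orders are used by Amenta, Choi and Rote [2]. Iacono and Langerman [16] locate a query quickly when it is close to the previous one. Searching structures of doubly exponentially growing size in turn is a standard device, used for example in [15].

**Tools.** Wedges, conflict lists and the descent through them come from Clarkson [10] and Clarkson and Shor [11]. Following a point through representatives of successive levels is the way nested partitions of doubling metrics are formed in [17, 12]. The passage from sampled links to all links is an Occam's razor argument [5].

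## Appendix B Sampling hierarchy: proofs of the properties

Let $\tau$ be a wedge with site $z$, let $x\in\tau$, and let $y\in P$ be closer to $x$ than $z$ is. The function $\xi\mapsto|\xi y|^2-|\xi z|^2$ is affine, nonnegative at $z$, and negative at $x$. So it is negative at a Voronoi vertex of $\tau$, in the limit if that vertex is at infinity. Therefore
$$|xy|<|xz|\ \Longrightarrow\ y\in K(\tau).\tag{$*$}$$
In particular, every point of $P\cap\tau$ other than $z$ belongs to $K(\tau)$.

**Property (1).** This is the Clarkson–Shor moment bound [11] for the empty disks of a random sample, applied to $R_u$ as a sample of $R_i$. Each Voronoi vertex belongs to $O(1)$ wedges.

**Property (2).** By $(*)$, a located point of $R_{u-1}\setminus R_u$ lies in one of the two disks of its wedge. The Voronoi vertices whose disks contain it form a connected set, where consecutive vertices at infinity count as adjacent. So graph searches produce all lists $K(\tau)\cap R_{u-1}$ in time linear in their total size.

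For each wedge $\tau$ with site $z$, compute the Voronoi diagram of $\{z\}\cup(K(\tau)\cap R_{u-1})$ and a point location structure for it. By $(*)$ this diagram agrees with $\mathrm{Vor}(R_{u-1})$ inside $\tau$. Clipping these diagrams to their wedges and gluing them gives $\mathrm{Vor}(R_{u-1})$, as in the divide-and-conquer method of [11].

A list of size $m$ costs $O(1+m\log m)=O(1+m\log s_u+m^2/s_u)$. By Property (1), the expected total is
$$O\big((n/s_{u-1})\log s_u\big)=O(ns_u^{-1/2}\log s_u).$$

**Properties (3) and (4).** Let $\tau_u(p)$ be the wedge of $p$ at level $u$, and let $\deg_u z$ be the number of wedges of a site $z$. To descend, we find $\mathrm{nn}_{u-1}(p)$ in the structure of $\tau_u(p)$, and then the wedge by binary search around that site. This takes the stated time with
$$x_u(p)=\log^+\frac{|K(\tau_u(p))|}{s_u^2}+\log^+\frac{\deg_u \mathrm{nn}_u(p)}{s_u^2},$$
where $\log^+y=\log\max\{1,y\}$.

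A wedge $\tau$ contains at most $1+|K(\tau)|$ points. So the first terms sum to $O\big(\sum_\tau(1+|K(\tau)|)^2/s_u^2\big)$, which has expectation $O(n/s_u)$.

For the second terms, let $m_z$ be the number of points whose nearest site is $z$. By $(*)$, the closed disk centred at such a point and passing through $z$ contains at most $1+|K(\tau)|$ points, for some wedge $\tau$ of $z$. Lemma 2 gives $m_z\le6\max_\tau(1+|K(\tau)|)$, the maximum being over the wedges of $z$. Hence $\mathbb E\sum_zm_z^2=O(ns_u)$.

Also $\mathbb E\sum_z\deg_uz=O(n/s_u)$. By the Cauchy–Schwarz inequality,
$$\mathbb E\sum_z m_z\sqrt{\deg_uz}=O(n).$$
Both $\log^+(\deg_uz/s_u^2)$ and the indicator that $z$ is large are $O(\sqrt{\deg_uz}/s_u)$. This proves both properties. ∎

## Appendix C Analysis of the clustering

Here we prove Lemma 5.

### C.1 Sizes and running time

A connected graph with at most $8s_v^{144}$ edges has at most $9s_v^{144}$ vertices. So every class of $\Pi_v$ has at most $9s_v^{144}$ sites. This also holds for $\Pi_L$, since $n<s_L^2$.

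Consider stage $v$ of Algorithm 4 and write $s=s_v$. Finding the representatives and collecting the links takes $O(v|I_v|+|R_v|)$ time. Each graph in Step 3 has $m\le2s^{400}$ edges, so $m^\gamma=O(s^{1/4})$. Theorem 3 therefore spends $O(s^{3/8})$ time per edge and guarantees conductance $\phi=\Omega(1/s)$.

Since $\mathbb E|I_v|\le ns^{-1/2}$, the stage takes $O(ns^{-1/8})$ expected time. It is run for at most $v$ values of $u$, and $\sum_v v\,ns_v^{-1/8}=O(n)$.

### C.2 A reference partition

Fix $u$ with $s_u\ge d$, and a stage $v$ with $u\le v\le L$. Write $s=s_v$ and put $p^{(u-1)}=p$.

For $u\le w\le v$, the *$w$-hop* from a point $y$ goes to $\mathrm{nn}_w(y)$. It is *short* if the closed disk with centre $y$ passing through $\mathrm{nn}_w(y)$ contains at most $4^vs_w$ points of $P$. A point $p$ is *$v$-regular* if all hops of its chain $p^{(u-1)},p^{(u)},\dots,p^{(v)}$ are short.

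By Lemma 2, a site is the target of at most $6\cdot4^vs_w$ short $w$-hops. So a given point is reached at a given position of the chain, using only short hops, from at most
$$M=\prod_{w=1}^v6\cdot4^vs_w\le s^2(6\cdot4^v)^v$$
starting points. Since $v(6\cdot4^v)^v\le2^{4\cdot2^v}$ for all $v\ge1$, we have $vM\le s^6$.

**Lemma 14.** *Each site of level $v$ represents at most $s^6$ points that are $v$-regular. The expected number of points that are not $v$-regular is $O(n/s^2)$.*

*Proof.* The first claim follows from $M\le s^6$.

The $w$-hop from $y$ fails to be short only if none of the $4^vs_w$ points nearest to $y$ is in $R_w$. This has probability at most $e^{-4^v}$. Charge each irregular point to the first hop of its chain that is not short. There are at most $nv$ hops, and each is charged at most $M$ times. The expectation is at most $ns^6e^{-4^v}$, which is $O(n/s^2)$ because $4^v=\log^2s$. ∎

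Apply Definition 1 with $k=s^8$, and call the resulting parts *reference parts*. Each has at most $s^{144}$ points. A link $(p,q)$ is *sound* if $p,q,p^{(v)},q^{(v)}$ all lie in one reference part. Each reference part contains at most $s^{144}$ sound links.

**Lemma 15.** *The expected number of unsound links is $O(n/s^2)$.*

*Proof.* Since $4^vs_w\le k$, a short hop from a point that is not exposed stays inside its reference part. At most $vM\cdot n/k\le n/s^2$ regular points have a hop starting at an exposed point. Together with Lemma 14, this shows that $p$ and $p^{(v)}$ lie in different parts for $O(n/s^2)$ points in expectation.

Each point belongs to at most two links, and at most $n/k$ links join different reference parts. ∎

### C.3 The number of cut links

Let $u\le v<L$ and $\sigma=s^{-1/2}$. Let $X_v$ be the number of links cut by $\Pi_v$, and let $Y_v$ be the number of those that belong to $I_v$. Note that $X_L=0$.

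**Lemma 16.** $\mathbb EY_v\le\sigma\big(\mathbb EX_{v+1}+O(ns^{-1/16})\big)$.

*Proof.* The set $I_v$ is independent of $\Pi_{v+1}$, of regularity and of soundness. A sampled link can be cut for one of four reasons.

*It is cut by $\Pi_{v+1}$.* The expected number of such links is $\sigma\,\mathbb EX_{v+1}$.

*It is collected for a class $\Gamma$ to which Step 2 applies.* By Lemma 14 for stage $v+1$, the class $\Gamma$ represents at most $9s_{v+1}^{150}=9s^{300}$ points that are $(v+1)$-regular. More than $s^{400}$ links were collected, so at least half of them begin at an irregular point. The expected number of such links is $O(\sigma n/s^2)$.

*One of its two edges joins different parts in Step 3.* There are at most $2s^{-1/16}|I_v|$ such links.

*Both its edges lie in a part $C$ that induces $m_C>8s^{144}$ edges.* Divide $C$ into groups according to the reference parts, placing the middle vertex of a link $(p,q)$ with $p$. Call an edge sound if its link is sound. Every edge between two groups is unsound, and each group is incident to at most $2s^{144}$ sound edges. We measure volumes in the graph induced by $C$.

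- If some group has volume greater than $m_C$, it is incident to more than $m_C/2$ edges. Then at least $m_C/4$ edges are unsound.
- Otherwise the conductance bound applies to every group. Summing it over the groups shows that at least $\phi m_C$ edges join different groups.

In both cases $m_C$ is $O(s)$ times the number of unsound edges in $C$. By Lemma 15, the expected number of links of this last kind is $O(s)\cdot\sigma\cdot O(n/s^2)=O(\sigma n/s)$. ∎

**Lemma 17.** $\mathbb EX_v\le(2/\sigma)\,\mathbb EY_v+O(ns^{-1/2}\log s)$.

*Proof.* Condition on all samples $R_w$, and regard each link as an edge between its representatives in $R_v$. Every class of $\Pi_v$ is connected by such edges. So $\Pi_v$ belongs to the family $\mathcal F$ of partitions of $R_v$ into the components of some set of at most $|R_v|$ links. This family does not depend on $I_v$, and
$$|\mathcal F|\le\sum_{j\le|R_v|}\binom nj\le s^{|R_v|}(1+1/s)^n .$$
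Hence $\ln|\mathcal F|\le|R_v|\ln s+n/s$.

For $\Pi\in\mathcal F$, let $X(\Pi)$ be the number of links it cuts and $Y(\Pi)$ the number of sampled links it cuts. The variable $Y(\Pi)$ is binomial with parameters $X(\Pi)$ and $\sigma$, so $\mathbb Ee^{-Y(\Pi)}\le e^{-\sigma X(\Pi)/2}$. By Jensen's inequality,
$$\mathbb E\max_{\Pi\in\mathcal F}\big(\sigma X(\Pi)/2-Y(\Pi)\big)\le\ln\sum_{\Pi\in\mathcal F}\mathbb E\,e^{\sigma X(\Pi)/2-Y(\Pi)}\le\ln|\mathcal F| .$$
The maximum is at least $\sigma X_v/2-Y_v$. Removing the conditioning and using $\mathbb E|R_v|=O(n/s)$ gives the claim. ∎

Lemmas 16 and 17 give $\mathbb EX_v\le2\,\mathbb EX_{v+1}+O(ns_v^{-1/16})$. Since $s_{u+j}=s_u^{2^j}$ and $s_u\ge4$,
$$\mathbb EX_u\le\sum_{j\ge0}2^j\cdot O\big(ns_u^{-2^j/16}\big)=O(ns_u^{-1/16}).$$
This completes the proof of Lemma 5. ∎

## Appendix D Omitted Proofs

*Proof of Theorem 12.* We repeat a sorting gadget of the kind used in [7]. We may assume that $m=\lfloor d\rfloor$ exceeds a large constant, since otherwise the bound is $\Omega(n)$.

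The gadget consists of $a=(-2,0)$, $b=(2,0)$ and $q_i=(x_i,4^i\delta)$ for $1\le i\le m-2$. The $x_i$ are fixed generic numbers in $(-1,1)$. They are assigned to the indices by an arbitrary permutation, except that $x_{m-2}$ stays the same.

Each $q_i$ lies inside the triangle $abq_{i+1}$. So the edges $ab$, $aq_i$, $bq_i$ and $q_iq_{i+1}$ form a triangulation whose combinatorial description does not depend on the permutation.

For small $\delta$, points that are consecutive in $x$-order have an empty diametral disk. So the Delaunay triangulation of the gadget contains the path through the points in $x$-order. A graph with at most $3m$ edges has at most $2^{3m}$ Hamiltonian paths from $a$ to $b$. Hence there are $2^{\Omega(m\log m)}$ different Delaunay triangulations.

Place $\lfloor n/m\rfloor$ copies of the gadget, with independent permutations, at fixed generic positions. Add single points to reach $n$. Make the copies so small that, for every choice of permutations,

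- the Delaunay edges of each copy are Delaunay edges of the whole set, and
- no circle through three points of a copy encloses a point outside that copy.

In particular, the three outer edges of every copy are Delaunay edges. Outside the copies, $DT$ therefore agrees with the Delaunay triangulation of their corners and the single points, which does not depend on the permutations.

Let $G$ agree with $DT$ outside the copies and with the triangulation above inside them. All crossings and violations occur within single copies, so $D_{\rm cross},D_{\rm vio}=O(mn)$.

One combinatorial input $G$ is now consistent with $2^{\Omega(n\log m)}$ different outputs. A decision tree with bounded branching needs average depth $\Omega(n\log m)$ to distinguish them. By Yao's principle, the same bound holds for Las Vegas algorithms. ∎
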